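\documentclass[11pt, reqno]{amsart}

\usepackage{amssymb, amsthm, amsmath, mathtools}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1in]{geometry}

\title{A New Lower Bound in the Erd\H{o}s--Tur\'an Problem on Additive Bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corl}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{prob}[equation]{Problem}
\newtheorem{ques}[equation]{Question}

\newcommand{\set}[1]{\{#1\}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Diff}{\mathrm{d}}
\newcommand{\defeq}{\coloneqq}
\newcommand{\av}[1]{\langle #1 \rangle}
\newcommand{\emphd}[1]{\textbf{\textsf{#1}}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

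\begin{document}
\pagestyle{plain}

\begin{abstract}
An asymptotic basis is a set $A \subseteq \N$ such that the number $r_A(n)$ of ordered pairs in $A$ with sum $n$ is positive for all large $n$. Erd\H{o}s and Tur\'an conjectured that $\limsup r_A(n) = \infty$ for every such set. Konstantoulas proved that $\limsup r_A(n) \geq 6$. We prove that $\limsup r_A(n) \geq 8$. The main step is to show that the variance inequality behind the earlier bound, which is sharp in finite groups, can be improved by a constant factor in the integers.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\N \defeq \set{0, 1, 2, \ldots}$. For $A \subseteq \N$, let $A + A \defeq \set{a + b \,:\, a,\, b \in A}$ and
\[
r_A(n) \,\defeq\, |\set{(a,b) \in A \times A \,:\, a + b = n}|.
\]
The upper density of a set $E \subseteq \N$ is $\overline{d}(E) \defeq \limsup_{x \to \infty} |E \cap [0,x]|/x$.

We call $A$ an \emphd{asymptotic basis} (of order $2$) if $A + A$ contains all sufficiently large integers. The subject of this note is a problem posed by Erd\H{o}s and Tur\'an \cite{ET} in 1941:

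\begin{prob}\label{prob:ET}
How small can $\limsup_{n \to \infty} r_A(n)$ be when $A$ is an asymptotic basis?
\end{prob}

Erd\H{o}s and Tur\'an conjectured that this upper limit is always infinite. If so, the growth may still be slow and sporadic: Erd\H{o}s \cite{Erdos} found a basis with $r_A(n) = O(\log n)$, and Ruzsa \cite{Ruzsa} found one for which $r_A$ is bounded in mean square.

Very little is known in the direction of the conjecture. Since $r_A(n)$ is even unless $n/2 \in A$, lower bounds naturally advance in steps of two, starting from the trivial value $2$. Under the stronger hypothesis that $A + A$ is all of $\N$, one can examine the possible initial segments of $A$ by computer. In this way Grekos, Haddad, Helou, and Pihko \cite{GHHP} showed that $r_A(n) \geq 6$ for some $n$, and Borwein, Choi, and Chu \cite{BCC} showed that $r_A(n) \geq 8$ for some $n$. Such computations do not apply to asymptotic bases, and they give no information about large $n$.

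The known results on Problem~\ref{prob:ET} itself use generating functions, in the tradition of Erd\H{o}s and Fuchs \cite{EF}. S\'andor \cite{Sandor} obtained an inequality between the upper and lower limits of $r_A$, and Konstantoulas proved the following:

\begin{theo}[{Konstantoulas \cite{Kon}}]\label{theo:K}
If $A \subseteq \N$ and $\overline{d}(\N \setminus (A + A)) < 1/10$, then
\[
\limsup_{n \to \infty} r_A(n) \,\geq\, 6.
\]
\end{theo}

Li and Zhang \cite{LZ} recently replaced $1/10$ by $7/32$ and gave a conditional criterion for the upper limit to exceed $7$. To our knowledge, $6$ has remained the best unconditional bound in Problem~\ref{prob:ET}. Our main result settles the next case of the conjecture:

\begin{theo}\label{theo:main}
Every asymptotic basis $A$ satisfies
\[
\limsup_{n \to \infty} r_A(n) \,\geq\, 8.
\]
The same holds for every $A \subseteq \N$ with $\overline{d}(\N \setminus (A+A)) \leq 1/250$.
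\end{theo}

In particular, we obtain a proof of the Borwein--Choi--Chu theorem that does not rely on a computer. We do not prove the full Erd\H{o}s--Tur\'an conjecture.

Theorem~\ref{theo:main} is a consequence of a lower bound on the variance of $r_A$. For an integer $N \geq 2$, choose an integer $n$ with $N < n \leq N^2$ at random, with probability proportional to $1/n$. Let $\mu_N$ and $\sigma_N^2$ be the mean and the variance of $r_A(n)$.

\begin{theo}\label{theo:var}
Let $\beta \defeq 1369/1260 = 1.0865\ldots$. If $A \subseteq \N$ and $r_A(n) \leq C$ for all $n$, then
\[
\sigma_N^2 \,\geq\, \mu_N \min \set{\mu_N,\, \beta} \,-\, O_C\left(\frac{1}{\log N}\right).
\]
\end{theo}

The classical argument gives $\sigma_N^2 \geq \mu_N - o(1)$, while for asymptotic bases we need a constant greater than $8 - 4\sqrt{3} = 1.0717\ldots$ in front of $\mu_N$. The value of $\beta$ is not the best that the method can give; it was chosen so that the calculations can be checked by hand.

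The variance of $r_A$ is governed by the number of solutions in $A$ of the equation $a + b = c + d$, which can also be written as $a - c = d - b$. The classical bound comes from the solutions in which this common difference is zero. For finite groups, where the corresponding inequality is due to Lev and S\'ark\"ozy \cite{LS}, nothing more can be said, as difference sets show. In $\N$, however, we can weight the solutions according to the relative sizes of $a$, $b$, $c$, and $d$. We exhibit a weight that is a sum of squares when the solutions are grouped by differences, that becomes constant after symmetrizing in $c$ and $d$, and that favors the solutions with $a = c$. Playing two groupings of a quartic expression against each other is the mechanism of the conformal bootstrap, as applied to hyperbolic surfaces by Bonifacio \cite{Bon} and by Kravchuk, Maz\'a\v{c}, and Pal \cite{KMP}. The analytic reason for the gain is that the modulus of a holomorphic function on the unit disc cannot stay close to a negative power of $1 - |z|$, a phenomenon studied by Hedenmalm \cite{Hed}. We use no results from these papers.

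\section{Preliminaries}

In this section and the next, we fix an integer $N \geq 2$ and set $I \defeq [N^{-2}, N^{-1}]$. Implied constants never depend on $N$.

\subsubsection*{Logarithmic averages}

We write $\E_N$ for expectation with respect to the random integer $n$ from Theorem~\ref{theo:var}. For a continuous function $h \colon I \to \R$, let
\[
\av{h} \,\defeq\, \frac{1}{\log N} \int_I h(t) \, \frac{\Diff t}{t}.
\]
This is an average with respect to a probability measure on $I$. The two kinds of averages are related as follows:

\begin{lemma}\label{lemma:log}
If $g \colon \N \to [-1,1]$, then
\[
\int_I \, \sum_{n \in \N} g(n) e^{-tn} \,\Diff t \,=\, (\E_N g) \log N + O(1).
\]
\end{lemma}
\begin{proof}
The term $n = 0$ contributes $O(1)$, and the term $n \geq 1$ contributes $g(n)(e^{-n/N^2} - e^{-n/N})/n$. For every $X \geq 1$,
\[
\sum_{1 \leq n \leq X} \frac{1 - e^{-n/X}}{n} + \sum_{n > X} \frac{e^{-n/X}}{n} \,\leq\, 2.
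\]
Applying this with $X = N$ and $X = N^2$, we see that the integral is $\sum_{N < n \leq N^2} g(n)/n + O(1)$. The lemma follows because $\sum_{N < n \leq N^2} 1/n = \log N + O(1)$.
\end{proof}

\subsubsection*{The Fej\'er kernel}

All sequences in $\ell^1(\Z)$ below are real, and $(\cdot\,, \cdot)$ is the inner product of $\ell^2(\Z)$. Define
\[
\Phi(j) \,\defeq\, \frac{\max\set{N - |j|,\, 0}}{N^2} \qquad \text{and} \qquad \Psi(j) \,\defeq\, \mathbf{1}_{j = 0} - \Phi(j) \qquad \text{for } j \in \Z.
\]
The sequence $\Phi$ is even, takes values in $[0, 1/N]$, and has sum $1$. Its Fourier transform is
\[
\widehat{\Phi}(\theta) \,=\, \left|\frac{1}{N}\sum_{k=1}^{N} e^{ik\theta}\right|^2 \,\in\, [0,1].
\]
For $w \in \ell^1(\Z)$, let
\[
Q(w) \,\defeq\, \sum_{j,\, k \,\in\, \Z} \Psi(j - k) w(j) w(k) \,=\, \|w\|_2^2 - (\Phi \ast w, w).
\]
Thus $Q(w)$ measures how much $w$ fluctuates around its local averages. We need to estimate it from both sides.

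\begin{lemma}\label{lemma:Q}
Let $v$, $w \in \ell^1(\Z)$ with $v \neq 0$. Then $Q(w) \geq 0$, and
\[
w(0)^2 - \frac{2|w(0)| \, \|w\|_1}{N} \,\leq\, Q(w) \,\leq\, \|w\|_2^2 - \frac{(w, \Phi \ast v)^2}{\|v\|_2^2}.
\]
\end{lemma}
\begin{proof}
Since $1 - \widehat{\Phi} \geq (1 - \widehat{\Phi})^2$, Parseval's identity gives
\[
Q(w) \,\geq\, \|w - \Phi \ast w\|_2^2 \,\geq\, \big(w(0) - (\Phi \ast w)(0)\big)^2.
\]
Together with $|(\Phi \ast w)(0)| \leq \|w\|_1/N$, this proves both lower bounds. Similarly, $\widehat{\Phi} \geq \widehat{\Phi}^2$, so
\[
(\Phi \ast w, w) \,\geq\, \|\Phi \ast w\|_2^2 \,\geq\, \frac{(\Phi \ast w, v)^2}{\|v\|_2^2} \,=\, \frac{(w, \Phi \ast v)^2}{\|v\|_2^2}. \qedhere
\]
\end{proof}

\subsubsection*{A polynomial identity}

Consider the polynomials
\[
q(Y) \defeq Y^3 - 4Y^2 + 8Y + 26, \qquad p(Y) \defeq Y^2 - 2Y + 12, \qquad \ell(Y) \defeq Y - 2,
\]
and set
\[
P_0(X,Y) \,\defeq\, q(Y) - X^2 \ell(Y) \qquad \text{and} \qquad P_1(X,Y) \,\defeq\, X p(Y) - X^3.
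\]
The weight mentioned in the introduction is built from
\[
G(s,x,y) \,\defeq\, P_0(x, s+y)P_0(x, s-y) \,+\, P_1(x, s+y)P_1(x, s-y).
\]

\begin{lemma}\label{lemma:poly}
For all $\xi$, $\eta \in \R$, we have
\[
\int_0^\infty G(\tau, \tau\xi, \tau\eta) e^{-\tau} \,\Diff \tau \,=\, 1260 + 232(\xi^2 - \eta^2) - 1200(\xi^4 - \eta^4) + 720(\xi^2 - \eta^2)^3.
\]
\end{lemma}
\begin{proof}
Write $u \defeq \xi^2$ and $v \defeq \eta^2$. For polynomials $g$, $h$ and $k \in \N$, let $[g,h]_k$ be the even part, as a function of $\eta$, of
\[
\int_0^\infty \tau^k \, g(\tau(1 + \eta)) \, h(\tau(1 - \eta)) \, e^{-\tau} \,\Diff\tau.
\]
This expression is symmetric and bilinear in $g$ and $h$, and the integral in the lemma equals
\begin{equation}\label{eq:expand}
[q,q]_0 \,+\, u\big([p,p]_2 - 2[q,\ell]_2\big) \,+\, u^2\big([\ell,\ell]_4 - 2[p,1]_4\big) \,+\, u^3 [1,1]_6.
\end{equation}
For $0 \leq j \leq i \leq 3$, we have $[Y^i, Y^j]_k = (i+j+k)! \, (1-v)^j e_{i-j}$, where $e_0 = e_1 = 1$, $e_2 = 1 + v$, and $e_3 = 1 + 3v$. Hence
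\begin{align*}
[q,q]_0 &= 1260 - 232v + 1200v^2 - 720v^3, & [\ell,\ell]_4 &= 336 - 720 v,\\
[p,p]_2 &= 912 - 480v + 720v^2, & [p,1]_4 &= 768 + 720v,\\
[q,\ell]_2 &= 340 - 240v - 720v^2, & [1,1]_6 &= 720.
\end{align*}
Substituting these values into \eqref{eq:expand} gives $1260 + 232(u-v) - 1200(u^2 - v^2) + 720(u-v)^3$.
\end{proof}

What matters in Lemma~\ref{lemma:poly} is that every term other than the constant changes sign when $\xi$ and $\eta$ are interchanged. Accordingly, we define
\[
H(s,x,y) \,\defeq\, \frac{G(s,x,y) + G(s,y,x)}{2} - 1260.
\]

\begin{corl}\label{corl:H}
If $|x| \leq s$, $|y| \leq s$, and $T > 0$, then
\[
\int_0^T H(ts, tx, ty) e^{-ts} \,\Diff t \,=\, O\big(T e^{-Ts/2}\big).
\]
\end{corl}
\begin{proof}
As $H$ is a fixed polynomial, the integrand is $O(e^{-ts/2})$. This suffices when $Ts \leq 1$. If $Ts > 1$, then the substitution $\tau = ts$ and Lemma~\ref{lemma:poly} show that the integral over $[0, \infty)$ vanishes. The integral over $[T, \infty)$ is $O(s^{-1}e^{-Ts/2})$, and $s^{-1} < T$.
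\end{proof}

\section{Proof of Theorem~\ref{theo:var}}\label{sec:var}

Let $A \subseteq \N$ be such that $r \defeq r_A$ is bounded by $C$. From now on, implied constants may depend on $C$. For $0 < t \leq 1$, define
\[
f(t) \,\defeq\, \sum_{a \in A} e^{-ta} \qquad \text{and} \qquad m(t) \,\defeq\, \sqrt{t} \, f(t).
\]
Since $f(t)^2 = \sum_n r(n) e^{-tn}$, we have $f(t) = O(t^{-1/2})$ and $0 \leq m(t) = O(1)$.

To each $t \in I$ we attach three sequences in $\ell^1(\Z)$. The first records the sums of pairs of elements of $A$, and the other two record their differences:
\begin{align*}
u_t(n) \,&\defeq\, \sum_{\substack{a,\, b \,\in\, A \\ a + b = n}} e^{-t(a+b)/2},\\
w_{i,t}(n) \,&\defeq\, \sum_{\substack{a,\, c \,\in\, A \\ a - c = n}} P_i\big(t(a-c),\, t(a+c)\big) \, e^{-t(a+c)/2} \qquad \text{for } i \in \set{0,1}.
\end{align*}
Each summand in the second line is $O(e^{-t(a+c)/4})$, and therefore
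\begin{equation}\label{eq:l1}
\|w_{i,t}\|_1 \,=\, O\big(f(t/4)^2\big) \,=\, O(1/t).
\end{equation}
Set
\[
V(t) \,\defeq\, Q(u_t) \qquad \text{and} \qquad W(t) \,\defeq\, Q(w_{0,t}) + Q(w_{1,t}).
\]
We will bound $V$ from above and $W$ from below. First we show that, on average, they are proportional.

\begin{lemma}\label{lemma:cross}
We have $\int_I W(t) \,\Diff t = 1260 \int_I V(t) \,\Diff t + O(1)$.
\end{lemma}
\begin{proof}
We regard the following quantities as functions of a quadruple $(a,b,c,d) \in A^4$:
\[
j \defeq a + b - c - d, \quad s \defeq \frac{a+b+c+d}{2}, \quad x \defeq \frac{a-b-c+d}{2}, \quad y \defeq \frac{a-b+c-d}{2}.
\]
Each of $|x|$, $|y|$, and $|j|/2$ is at most $s$, and
\begin{equation}\label{eq:coords}
a - c = x + j/2, \qquad d - b = x - j/2, \qquad a + c = s + y, \qquad d + b = s - y.
\end{equation}
For $F \colon A^4 \to \R$, let
\[
\Lambda(F) \,\defeq\, \sum_{(a,b,c,d) \,\in\, A^4} \Psi(j) F(a,b,c,d).
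\]
Only quadruples with $|j| < N$ contribute to this sum. Suppose that $|F| \leq M e^{-ts/2}$ on all such quadruples, where $0 < t \leq 1$. Grouping the terms according to $n = a + b$ and $n' = c + d$, and using that $\|\Psi\|_1 \leq 2$, we see that the sum converges absolutely and
\begin{equation}\label{eq:crude}
|\Lambda(F)| \,\leq\, C^2 M \sum_{n,\, n' \in\, \N} |\Psi(n - n')| \, e^{-tn/4} \,=\, O(M/t).
\end{equation}

Now let $t \in I$. By definition, $V(t) = \Lambda(e^{-ts})$. Since $j = (a - c) - (d - b)$, the relations \eqref{eq:coords} give
\[
Q(w_{i,t}) \,=\, \Lambda\Big(P_i\big(t(x + j/2),\, t(s+y)\big) \, P_i\big(t(x - j/2),\, t(s-y)\big) \, e^{-ts}\Big).
\]
The polynomials $P_i$ have degree $3$. By the mean value theorem, if $|j| < N$, then replacing both $x + j/2$ and $x - j/2$ by $x$ changes the argument of $\Lambda$ by
\[
O\big(tN(1 + ts)^5 e^{-ts}\big) \,=\, O\big(tN e^{-ts/2}\big).
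\]
Hence \eqref{eq:crude} yields
\[
W(t) \,=\, \Lambda\big(G(ts, tx, ty) e^{-ts}\big) + O(N).
\]
Interchanging $c$ and $d$ is a bijection of $A^4$ that preserves $j$ and $s$ and interchanges $x$ and $y$. We may therefore replace $G$ by its symmetrization $1260 + H$, which gives
\begin{equation}\label{eq:WV}
W(t) \,=\, 1260\, V(t) + \Lambda\big(H(ts, tx, ty) e^{-ts}\big) + O(N).
\end{equation}

Finally, we integrate \eqref{eq:WV} over $I$. The error term contributes $O(1)$, as $I$ has length less than $1/N$. By absolute convergence, the integral of the middle term is $\Lambda(F_{1/N}) - \Lambda(F_{1/N^2})$, where
\[
F_T \,\defeq\, \int_0^T H(ts, tx, ty) e^{-ts} \,\Diff t.
\]
By Corollary~\ref{corl:H} and \eqref{eq:crude}, we have $\Lambda(F_T) = O(1)$ for all $0 < T \leq 1$.
\end{proof}

\begin{lemma}\label{lemma:V}
We have $\int_I V(t) \,\Diff t \leq \big(\sigma_N^2 + \mu_N^2 - \av{m^4}\big)\log N + O(1)$.
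\end{lemma}
\begin{proof}
Let $t \in I$. Define $v(n) \defeq e^{-tn/2}$ for $n \geq 0$ and $v(n) \defeq 0$ for $n < 0$. The total variation of $v$ is $2$, so $\|\Phi \ast v - v\|_1 \leq 2N$. As $0 \leq u_t \leq C$, it follows that
\[
(u_t, \Phi \ast v) \,=\, (u_t, v) + O(N) \,=\, f(t)^2 + O(N).
\]
Also, $\|v\|_2^{-2} = 1 - e^{-t} = t + O(t^2)$. Using $f(t)^2 = O(1/t)$ and $Nt \leq 1$, we get
\[
\frac{(u_t, \Phi \ast v)^2}{\|v\|_2^2} \,=\, t f(t)^4 + O(N) \,=\, \frac{m(t)^4}{t} + O(N).
\]
The upper bound in Lemma~\ref{lemma:Q} now reads
\[
V(t) \,\leq\, \sum_{n \in \N} r(n)^2 e^{-tn} - \frac{m(t)^4}{t} + O(N).
\]
To finish, integrate over $I$ and apply Lemma~\ref{lemma:log}, noting that $\E_N(r^2) = \sigma_N^2 + \mu_N^2$.
\end{proof}

\begin{lemma}\label{lemma:W}
We have $\int_I W(t) \,\Diff t \geq 37^2 \av{m}^2 \log N - O(1)$.
\end{lemma}
\begin{proof}
For $0 \leq k \leq 3$, let
\[
f_k(t) \,\defeq\, \sum_{a \in A} (2ta)^k e^{-ta}.
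\]
Then $f_0 = f$ and $f_k(t) = O(f(t/2)) = O(t^{-1/2})$. Since $P_0(0, Y) = q(Y)$, we have
\[
z(t) \,\defeq\, w_{0,t}(0) \,=\, f_3(t) - 4f_2(t) + 8f_1(t) + 26 f_0(t).
\]
By \eqref{eq:l1} and the two lower bounds in Lemma~\ref{lemma:Q},
\[
W(t) \,\geq\, Q(w_{0,t}) \,\geq\, z(t)^2 - O\big(t^{-3/2}/N\big).
\]
As $\int_I t^{-3/2} \,\Diff t \leq 2N$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
\int_I W(t) \,\Diff t \,\geq\, \int_I z(t)^2 \,\Diff t - O(1) \,\geq\, \frac{1}{\log N} \left(\int_I \frac{z(t)}{\sqrt{t}} \,\Diff t\right)^2 - O(1).
\end{equation}
To evaluate the last integral, observe that for $0 \leq k \leq 2$,
\[
\frac{\Diff}{\Diff t} \Big(2\sqrt{t} \, f_k(t)\Big) \,=\, \frac{(2k+1) f_k(t) - f_{k+1}(t)}{\sqrt{t}}.
\]
The function being differentiated is bounded, so
\[
\int_I \frac{f_{k+1}(t)}{\sqrt{t}} \,\Diff t \,=\, (2k+1) \int_I \frac{f_k(t)}{\sqrt{t}} \,\Diff t + O(1).
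\]
For $k = 0$, the integral on the right is $\av{m} \log N$. Consequently,
\[
\int_I \frac{z(t)}{\sqrt{t}} \,\Diff t \,=\, (15 - 4 \cdot 3 + 8 + 26) \av{m} \log N + O(1) \,=\, 37 \av{m} \log N + O(1).
\]
Since $\av{m} = O(1)$, inserting this into \eqref{eq:CS} proves the lemma.
\end{proof}

Recall that $\beta = 37^2/1260$. Combining Lemmas~\ref{lemma:cross}, \ref{lemma:V}, and \ref{lemma:W}, we arrive at
\begin{equation}\label{eq:combined}
\sigma_N^2 + \mu_N^2 \,\geq\, \av{m^4} + \beta \av{m}^2 - O(1/\log N).
\end{equation}
Let $\lambda \defeq \av{m^2}$. Because $m(t)^2/t = \sum_n r(n) e^{-tn}$, Lemma~\ref{lemma:log} shows that $\lambda = \mu_N + O(1/\log N)$. If $m$ were constant, we would be done. In general, $\av{m}^2$ may be smaller than $\lambda$, but this loss is offset by a gain in $\av{m^4}$. Indeed, since $m \geq 0$,
\[
\av{m^4} - \lambda^2 \,=\, \big\langle (m + \sqrt{\lambda})^2 (m - \sqrt{\lambda})^2 \big\rangle \,\geq\, \lambda \big\langle (m - \sqrt{\lambda})^2 \big\rangle \,\geq\, \lambda\big(\lambda - \av{m}^2\big).
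\]
Both $\lambda$ and $\mu_N$ are $O(1)$, and $\lambda \geq \av{m}^2$, so \eqref{eq:combined} implies
\begin{align*}
\sigma_N^2 \,&\geq\, \lambda\big(\lambda - \av{m}^2\big) + \beta \av{m}^2 - O(1/\log N)\\
&\geq\, \lambda \min\set{\lambda,\, \beta} - O(1/\log N) \,=\, \mu_N \min\set{\mu_N,\, \beta} - O(1/\log N).
\end{align*}
Theorem~\ref{theo:var} is proved.

\section{Proof of Theorem~\ref{theo:main}}\label{sec:main}

It suffices to prove the second assertion of the theorem. Assume that it fails for some $A \subseteq \N$, so that $\overline{d}(\N \setminus (A+A)) \leq 1/250$ while $r(n) \defeq r_A(n) \leq 7$ for all large $n$. In particular, $r$ is bounded and Theorem~\ref{theo:var} applies. In what follows, $N$ tends to infinity.

By partial summation, the random integer $n$ lies in a given set $E \subseteq \N$ with probability at most $\overline{d}(E) + o(1)$. Hence the probability $\epsilon_N$ that $r(n) = 0$ satisfies
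\begin{equation}\label{eq:eps}
\epsilon_N \,\leq\, 1/250 + o(1).
\end{equation}
Next, $|A \cap [0,x]|^2 \leq \sum_{n \leq 2x} r(n) = O(x)$, so $A$ has density zero. As $r(n)$ is odd only when $n/2 \in A$, we have $r(n) \in \set{0, 2, 4, 6}$ with probability $1 - o(1)$. It follows that
\[
\mu_N \,\geq\, 2(1 - \epsilon_N) - o(1) \,>\, \beta
\]
for large $N$, and so Theorem~\ref{theo:var} gives $\sigma_N^2 \geq \beta \mu_N - o(1)$.

The product $(r-2)(r-6)$ equals $12$ when $r = 0$ and is nonpositive when $r \in \set{2,4,6}$. Therefore,
\begin{align*}
12 \epsilon_N + o(1) \,&\geq\, \E_N\big((r-2)(r-6)\big) \,=\, \sigma_N^2 + \mu_N^2 - 8\mu_N + 12\\
&\geq\, \mu_N^2 - (8 - \beta)\mu_N + 12 - o(1) \,\geq\, 12 - \frac{(8-\beta)^2}{4} - o(1).
\end{align*}
Since $\beta > 1.086$, we have $12 - (8-\beta)^2/4 > 0.049$. But \eqref{eq:eps} says that $12 \epsilon_N \leq 0.048 + o(1)$. These estimates are incompatible for large $N$, and Theorem~\ref{theo:main} follows.

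\section*{Concluding remarks}

Theorem~\ref{theo:var} also weakens the hypothesis needed in Theorem~\ref{theo:K}. Suppose that $r_A(n) \leq 5$ for all large $n$ and that $\overline{d}(\N \setminus (A+A)) \leq 1/4$. Repeating the argument of Section~\ref{sec:main} with the product $(r-2)(r-4)$, we find that
\[
\overline{d}(\N \setminus (A+A)) \,\geq\, 1 - \frac{(6 - \beta)^2}{32} \,>\, 0.245.
\]
Thus Theorem~\ref{theo:K} holds with $0.245$ in place of $1/10$. Putting $1$ in place of $\beta$ in this formula returns the constant $7/32 = 0.21875$ of Li and Zhang.

Going from $8$ to $10$ seems to call for a different idea. A random variable that equals $2$ with probability $2/3$ and $8$ with probability $1/3$ has mean $4$ and variance $8$, so our argument would require Theorem~\ref{theo:var} with some $\beta > 2$. For comparison, the ratio of variance to mean is exactly $2$ when $r_A(n)/2$ has a Poisson distribution, as it does in the usual random model. This leads to the following question:

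\begin{ques}
Does Theorem~\ref{theo:var} remain true for some $\beta > 2$, with an error term $o(1)$?
\end{ques}

\end{document}
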